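\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\zt}{\widetilde{\zeta}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Log-log blowup under random $L^2$ perturbations]{A short proof of the stability of log-log blowup under random $L^2$ perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan and Mendelson proved that log-log blowup for the cubic Schr\"odinger equation on $\R^2$ survives, with high probability, a structured random perturbation of the data in $L^2(\R^2)$. We give a shorter proof. We write the solution as a free random wave, plus a high frequency remainder, plus an $H^1$ function which solves the equation exactly between small jumps. The Merle--Rapha\"el estimates are then needed only for exact $H^1$ solutions. The proof uses no modified energy, no $X^{s,b}$ spaces and no multilinear Gaussian estimates.
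\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result and background}
The subject of this article is the equation
\begin{equation}\label{nls}
iu_t+\Delta u=-|u|^2u,\qquad u(0)=u_0,\qquad x\in\R^2 .
\end{equation}
Its $H^1$ solutions conserve the mass, momentum and energy
\[
M(u)=\int|u|^2,\qquad P(u)=\operatorname{Im}\int\bar u\,\nabla u,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4 .
\]
The equation is invariant under Galilean boosts and, after rescaling time, under the unitary maps
\[
\TT_{\lambda,x_0,\gamma}U(x)=\frac{e^{-i\gamma}}{\lambda}\,U\Big(\frac{x-x_0}{\lambda}\Big).
\]
It is locally well-posed in the critical space $L^2$, with uniqueness in $C_tL^2_x\cap L^4_{t,x}$; see \cite{Caz}. Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. For an $H^1$-open set of data with mass slightly above $M(Q)$, the solution concentrates a copy of $Q$ in finite time $T$, at the \emph{log-log} scale
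\begin{equation}\label{rate}
\frac1{\lambda(t)}\sim\sqrt{\frac{\log|\log(T-t)|}{T-t}}\qquad\text{as }t\to T.
\end{equation}
Our purpose is a simpler proof of the following result of \cite{FM}. Its precise form is Theorem \ref{main}.

\begin{thm}[Fan--Mendelson]
Add the random function $f^\omega$ defined below to sufficiently concentrated log-log data. Then, with high probability, the solution still blows up at the rate \eqref{rate}.
\end{thm}

Fix a Schwartz function $\psi$ and independent, identically distributed, centered complex Gaussians $(g_k)_{k\in\Z^2}$. The perturbation is
\begin{equation}\label{rand}
f^\omega=\sum_{k\in\Z^2}g_k(\omega)\varphi_k,\qquad \widehat{\varphi_k}(\xi)=f_k\,\psi(\xi-k),
\end{equation}
where
\begin{equation}\label{fk}
|f_k|\lesssim\la k\ra^{-1},\qquad \sum_k|f_k|^2=1 .
\end{equation}
The $f_k$ are numbers, or more generally bounded functions of $\xi$, in which case $|f_k|$ denotes the supremum norm. Almost surely $f^\omega\in L^2$, but $f^\omega$ need not lie in $H^s$ for any $s>0$.

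\subsection{Comparison with previous results}

\subsubsection{Log-log blowup in $H^1$}
The first construction, in dimension one, is due to Perelman \cite{Per}. The general theory was developed by Merle and Rapha\"el \cite{MR05,MR03,MR04,MR06} and Rapha\"el \cite{R05}. It rests on a local virial inequality and a Lyapunov functional. Planchon and Rapha\"el \cite{PR} put it in bootstrap form, and observed that $\lambda$ is so small in this regime that errors of size $\lambda^c$ are negligible. Like \cite{FM}, we take this theory as known. The part we use is stated in Sections \ref{ell} and \ref{secMR}.

\subsubsection{$H^s$ stability}
Colliander and Rapha\"el \cite{CR} proved stability in $H^s(\R^2)$ for all $s>0$. They combined the $I$-method of \cite{CKSTT}, at a frequency $\lambda^{-1-\delta}$, with a new derivation of the Merle--Rapha\"el estimates for rough solutions. Higher dimensions were treated by Sun and Zheng \cite{SZ} and by Ma, Miao, Song and Zheng \cite{MMSZ}, again with modified energies.

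\subsubsection{Random $L^2$ perturbations}
The proof in \cite{FM} subtracts the free wave $F=e^{it\Delta}f^\omega$ and has three parts: a probabilistic local theory in $X^{s,b}$, modelled on \cite{B96}; almost conservation of a modified energy; and an adaptation of the modulation, virial and flux computations to a rough, forced equation. We need none of the three.

Several ideas are borrowed. From \cite{FM} we keep the subtraction of $F$ and its smallness on short time intervals, and from \cite{CR} the frequency threshold. Our iteration is a form of Bourgain's high-low method \cite{B98}, which was used with random data in \cite{CO}. Holmer and Roudenko \cite{HR} used local dispersive estimates to control the frequencies above the blowup scale. Square function bounds for random free waves appear, for example, in \cite{Sp,In}. The barrier in Section \ref{jumps} is a version of the pointwise control of $\epsilon$ in \cite{MR06}.

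\subsection{An overview of the proof}
There are three steps.
\begin{itemize}
\item Wave packets with different velocities overlap little. As a result, $F$ has a tenth of a derivative in $L^8_tL^4_x$. This is the only use of probability.
\item At time $t_n$ we write $u=v_n+w_n+F$, where $v_n\in H^1$ is concentrated at scale $\lambda_n$ and $w_n$ has frequencies far above $1/\lambda_n$. For a time comparable to $\lambda_n^2$ we evolve $v_n$ by \eqref{nls} and $w_n$ freely. By the bilinear Strichartz estimate the error is small and summable in $n$. Its low frequencies go into $v_{n+1}$ and the rest into $w_{n+1}$.
\item The $H^1$ part thus solves \eqref{nls} exactly, apart from jumps of size $\lambda_n^c$. During each step the Merle--Rapha\"el inequalities push it into the log-log regime by more than a jump can undo.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prelim} collects the known results. Section \ref{setup} states the theorem and an iteration lemma. The first two steps above are carried out in Section \ref{local} and the third in Section \ref{jumps}. Section \ref{end} combines them.

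\subsection{Notation}
We write $(f,g)=\operatorname{Re}\int f\bar g$, $\Lambda=1+y\cdot\nabla$, $\la y\ra=(1+|y|^2)^{1/2}$ and
\[
\EE=\EE(\epsilon)=\int|\nabla\epsilon|^2+|\epsilon|^2e^{-|y|},\qquad q=e^{-\pi/b}.
\]
An exponent $0<\sigma\le\frac1{10}$ is fixed throughout, and $\nu=\sigma/2$. For the main theorem $\sigma=\frac1{10}$. Constants, including those in $\lesssim$ and $\sim$, may depend on $\sigma$, on $\psi$, on the law of $g_k$ and on the constant in \eqref{fk}. Bounds involving $H^s$ may also depend on $s$.

\section{Preliminaries}\label{prelim}

\subsection{Finite differences and the $I$-operator}
Put $w^h=w(\cdot+h)$ and $D_hw=w^h-w$. For functions on $\R^2$ and on $I\times\R^2$ respectively, set
\[
[w]=\sup_{h\ne0}|h|^{-\sigma}\|D_hw\|_{L^2},\qquad [F]_I=\sup_{h\neq0}|h|^{-\sigma}\|D_hF\|_{L^4(I\times\R^2)}.
\]
The seminorm $[w]$ is preserved by $e^{it\Delta}$ and is not increased by sharp Fourier cutoffs. Also $[\TT_{\lambda,x_0,\gamma}^{-1}w]=\lambda^\sigma[w]$. Averaging $|e^{ih\cdot\xi}-1|^2$ over $|h|\le1/K$ gives the first of the bounds
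\begin{equation}\label{tail}
\|\mathbf 1_{|\xi|\ge K}\widehat w\|_{L^2}\lesssim K^{-\sigma}[w],\qquad \|w\|_{H^s}\lesssim\|w\|_{L^2}+[w]\quad(s<\sigma),
\end{equation}
and the second follows by dyadic summation. The kernel $B$ of $\la\nabla\ra^{-\sigma}$ satisfies $B\in L^1$ and $\|D_hB\|_{L^1}\lesssim|h|^\sigma$; see \cite[Chapter V]{St}. Hence
\begin{equation}\label{bessel}
\|F\|_{L^4(I\times\R^2)}+[F]_I\lesssim\|\la\nabla\ra^\sigma F\|_{L^4(I\times\R^2)}.
\end{equation}

The operator $I_K$ has symbol $m(|\xi|/K)$, where $m$ is smooth and nonincreasing, $m(r)=1$ for $r\le1$, and $m(r)=r^{s-1}$ for $r\geq2$. We need it only to state the theorem. For $K\ge1$,
\begin{equation}\label{Iop}
\|\nabla I_Kw\|_{L^2}\lesssim\min\big(\|\nabla w\|_{L^2},\,K^{1-s}\|w\|_{H^s}\big).
\end{equation}

\subsection{Strichartz estimates}
We use the estimate
\begin{equation}\label{str}
\|r\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\|r(0)\|_{L^2}+\|(i\partial_t+\Delta)r\|_{L^{4/3}_{t,x}},
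\end{equation}
and Bourgain's bilinear estimate \cite{B98}: if $\widehat f$ is supported in $|\xi-\xi_0|\le L$ and $\widehat g$ in $|\xi-\xi_0|\ge K$, then
\begin{equation}\label{bil}
\|e^{it\Delta}f\;e^{it\Delta}g\|_{L^2_{t,x}}\lesssim(L/K)^{1/2}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
This form follows from the dyadic one by summation and Galilean invariance. For $K\lesssim L$ it follows from \eqref{str}.

By the $H^1$ local theory \cite{Caz}, if $\|v_0\|_{H^1}\le\|Q\|_{H^1}+1$ and $\tau>0$ is a small constant, the solution $v$ of \eqref{nls} with data $v_0$ exists on $[0,\tau]$ and is bounded in $L^\infty_tH^1_x\cap L^4_tW^{1,4}_x\cap L^3_tW^{1,6}_x$. In particular, on $[0,\tau]\times\R^2$,
\begin{equation}\label{lwp}
\|v\|_{L^4_{t,x}}\lesssim\tau^{1/4},\qquad\|\nabla v\|_{L^4_{t,x}}+\||v|^2v\|_{L^1_tH^1_x}\lesssim1 .
\end{equation}

\subsection{Elliptic objects and modulation}\label{ell}
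Fix constants $0<\eta\ll\eta'\ll1$. For small $|b|$, let $\Qt_b$ be the localized self-similar profile of \cite[Proposition 1]{MR06}. It is a cutoff of the radial solution near $Q$ of $\Delta Q_b-Q_b+ib\Lambda Q_b+|Q_b|^2Q_b=0$ in the ball of radius $2\sqrt{1-\eta}/|b|$, with zero boundary values. It is $C^1$ in $b$, and as $b\to0$,
\begin{equation}\label{Qb}
\begin{gathered}
\|e^{2|y|/3}(\Qt_b-Q)\|_{C^3}+\|e^{2|y|/3}(\partial_b\Qt_b+\tfrac i4|y|^2Q)\|_{C^2}\to0,\\
M(\Qt_b)-M(Q)\sim b^2 .
\end{gathered}
\end{equation}
For $b>0$, let $\zeta_b$ be the outgoing radiation of \cite[Lemma 2]{MR06}, and let $\Gamma_b=\lim_{|y|\to\infty}|y|^2|\zeta_b(y)|^2$. Since $\eta$ is small, that lemma gives
\begin{equation}\label{Gb}
q^{1.01}\le\Gamma_b\le q^{0.99},\qquad\|\zeta_b\|_{C^1}+\|\partial_b\zeta_b\|_{C^1}\le q^{1/4}.
\end{equation}
Below, $\alpha>0$ is a small constant and $b\le2\alpha$. We choose $\alpha$ so small that constants and powers of $1/b$ are absorbed by small powers of $1/q$.

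A pair $(b,\epsilon)$ is called \emph{orthogonal} if
\begin{equation}\label{orth}
(\epsilon,|y|^2\Qt_b)=(\epsilon,y\Qt_b)=(\epsilon,i\Lambda\Qt_b)=(\epsilon,i\Lambda^2\Qt_b)=0 .
\end{equation}
The next lemma is standard modulation theory.

\begin{lem}\label{mod}
Let $(b,\epsilon)$ be orthogonal, with $b>0$ and $b+\|\epsilon\|_{H^1}\le2\alpha$. Let $V=e^{i\beta\cdot y}(\Qt_b+\epsilon)+\rho$, where $\kappa:=|\beta|+\|\rho\|_{L^2}\le b^2$. Then $V=\TT(\Qt_{b'}+\epsilon')$, where $(b',\epsilon')$ is orthogonal, $\TT=\TT_{\mu,y_0,\gamma}$, and
\[
|b'-b|+|\mu-1|+|y_0|+|\gamma|\lesssim\kappa .
\]
These parameters are unique in a fixed neighborhood of $(0,1,0,0)$ and depend continuously on $V\in L^2$. Moreover $\epsilon'=\epsilon''+\TT^{-1}\rho$, where
\begin{equation}\label{modest}
\|\la y\ra^{-1}(\epsilon''-\epsilon)\|_{L^2}+\big|\|\epsilon''\|_{L^2}-\|\epsilon\|_{L^2}\big|+|\EE(\epsilon'')-\EE(\epsilon)|\lesssim\kappa .
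\end{equation}
\end{lem}

\begin{proof}
Insert $(b',\TT^{-1}V-\Qt_{b'})$ into \eqref{orth} and move $\TT$ onto the test functions. By \eqref{Qb}, this gives five $C^1$ functions of $(b',\mu,y_0,\gamma)$ and $V\in L^2$. At $(0,1,0,0)$ and $V=Q$, their Jacobian pairs $\Lambda Q,\nabla Q,\frac i4|y|^2Q,iQ$ with $|y|^2Q,yQ,i\Lambda Q,i\Lambda^2Q$. This matrix is triangular, with diagonal entries
\[
-\|yQ\|_{L^2}^2,\quad-\tfrac12\|Q\|_{L^2}^2\ \text{(twice)},\quad-\tfrac14\|yQ\|_{L^2}^2,\quad-\|\Lambda Q\|_{L^2}^2 .
\]
At $(b,1,0,0)$ and the given $V$, the five functions are $O(\kappa)$. The implicit function theorem now gives the parameters.

By \eqref{Qb}, $\epsilon''=\TT^{-1}(e^{i\beta\cdot y}\epsilon)+O_{H^1}(\kappa)$. The first term has the same $L^2$ norm as $\epsilon$, and the same $\dot H^1$ norm up to $O(\kappa)$. Differentiating it along the segment from the trivial parameters to $(\mu,y_0,\gamma,\beta)$ bounds its distance to $\epsilon$ in $L^2(\la y\ra^{-2}dy)$ by $C\kappa\|\epsilon\|_{H^1}$. This proves \eqref{modest}.
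\end{proof}

\subsection{The Merle--Rapha\"el estimates}\label{secMR}
Let $A_b=e^{\eta'\pi/b}$, and let $\zt_b$ be $\zeta_b$ smoothly cut off to $|y|\lesssim A_b$. The Lyapunov functional of \cite{MR06} is
\[
\JJ(b,\epsilon)=f_2(b)+2(\epsilon,\Qt_b)+\int\chi(y/A_b)|\epsilon|^2-c_1b\,(\epsilon,i\Lambda\zt_b).
\]
Here $c_1>0$ is a small constant, $\chi$ is a fixed smooth cutoff equal to $1$ near the origin and supported in $|y|\le3$, and
\begin{align*}
f_2(b)&=M(\Qt_b)-M(Q)-c_1\Big(bf_1(b)-\int_0^bf_1\Big),\\
f_1(b)&=\tfrac b4\|y\Qt_b\|_{L^2}^2+\tfrac12\operatorname{Im}\int\overline{\zt_b}\;y\cdot\nabla\zt_b .
\end{align*}
We call an orthogonal pair \emph{admissible} if $\epsilon\in H^1$, $b>0$, $P(\Qt_b+\epsilon)=0$ and
\begin{equation}\label{adm}
b+\|\epsilon\|_{L^2}\le\alpha,\qquad\EE\le\Gamma_b^{2/3},\qquad|E(\Qt_b+\epsilon)|\le\Gamma_b^{10}.
\end{equation}

\begin{thm}[Merle--Rapha\"el \cite{MR06}]\label{MR}
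There are $c,C>0$ such that the following holds for small $\alpha$. We have $f_2(0^+)=0$ and $f_2'(b)\sim b$, and every admissible pair satisfies
\begin{equation}\label{MR0}
c\,\EE-q^{0.9}\le\JJ-f_2(b)\le q^{-0.01}\EE+q^{0.9}.
\end{equation}
Let $v(t)=\TT_{\lambda(t),x(t),\gamma(t)}(\Qt_{b(t)}+\epsilon(t))$ be an $H^1$ solution of \eqref{nls} on a time interval, with continuous parameters and with $(b(t),\epsilon(t))$ admissible. Then, with a dot denoting $\lambda^2\frac d{dt}$,
\begin{align}
|\dot b|+|\dot\lambda/\lambda+b|&\le C\EE+q^{0.9},\label{MR1}\\
\dot b&\ge c\,\EE-q^{0.9},\label{MR2}\\
\dot\JJ&\le-c\,b\,\Gamma_b.\label{MR3}
\end{align}
\end{thm}

Estimates \eqref{MR1}, \eqref{MR2} and \eqref{MR3} are Lemma 5, Proposition 2 and Proposition 4 of \cite{MR06}, with the terms containing $\lambda^2E(v)$ absorbed by means of \eqref{adm}. Estimate \eqref{MR0} is the comparison of $\JJ$ with $f_2$ that follows Proposition 4 there. Our $\eta'$ is their $a$. We have written $q^{0.9}$ for errors of size $\Gamma_b^{1-C\eta}$ or $\Gamma_b^{1-C\eta'}$, and $q^{-0.01}$ for a fixed power of $A_b$. The use of these estimates on a time interval, under bounds such as \eqref{adm}, goes back to \cite{PR}; see also \cite[Section 5]{Fan} and \cite[Section 3]{Zw}. They rely on a spectral property, which was verified in dimension two with numerical assistance in \cite{FMR}.

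We record a consequence of the formula for $\JJ$. By \eqref{Qb} and \eqref{Gb}, the function $Z_b=2\Qt_b-c_1b\,i\Lambda\zt_b$ satisfies $\|\la y\ra Z_b\|_{L^2}+\|\partial_bZ_b\|_{L^2}\lesssim1$. Also $|\partial_b\chi(y/A_b)|\lesssim b^{-2}$ and $\la y\ra|\chi(y/A_b)|\lesssim A_b$. Hence, if $|b'-b|\le q$ and $\|\epsilon\|_{L^2},\|\epsilon'\|_{L^2}\le1$,
\begin{equation}\label{Jlip}
|\JJ(b',\epsilon')-\JJ(b,\epsilon)|\le q^{-1}\big(|b'-b|+\|\la y\ra^{-1}(\epsilon'-\epsilon)\|_{L^2}\big).
\end{equation}

\section{Preparation of initial data and setting up the iteration}\label{setup}

\subsection{Description of the data and statement of the results}
As in \cite{FM}, the unperturbed data are $a_0=\TT_{\lambda_0,x_0,0}(\Qt_{b_0}+\epsilon_0)\in H^1$, where $(b_0,\epsilon_0)$ is orthogonal and
\begin{equation}\label{data}
\begin{gathered}
b_0>0,\qquad b_0+\|\epsilon_0\|_{L^2}\le\alpha_0,\qquad 0<\lambda_0\le\exp\big(-e^{2\pi/(3b_0)}\big),\\
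\EE(\epsilon_0)\le\Gamma_{b_0}^{3/4},\qquad|E(a_0)|\le\lambda_0^{-1/2},\qquad|P(a_0)|\le\lambda_0^{-1/2}.
\end{gathered}
\end{equation}

\begin{thm}\label{main}
Let $\sigma=\frac1{10}$ and let $f^\omega$ satisfy \eqref{rand} and \eqref{fk}. There are $\alpha_0,\lambda_*,c,C>0$ with the following property. If $a_0$ satisfies \eqref{data} and $\lambda_0<\lambda_*$, there is an event $\Sigma$ with
\[
\mathbb P(\Sigma)\ge1-Ce^{-\lambda_0^{-c}}
\]
on which the solution of \eqref{nls} with $u_0=a_0+f^\omega$ blows up at a time $0<T\le2\lambda_0$. On $[0,T)$ it has the form
\begin{equation}\label{form}
u(t)=F(t)+\TT_{\lambda(t),x(t),\gamma(t)}\big(\Qt_{b(t)}+\epsilon(t)\big),\qquad F(t)=e^{it\Delta}f^\omega,
\end{equation}
with continuous parameters and with $(b(t),\epsilon(t))$ orthogonal. The scale obeys the log-log law \eqref{rate}, and $b(t)\to0$ as $t\to T$. Finally, for any $0<s<\sigma$ and $0<\delta\le\sigma$, with $N(t)=\lambda(t)^{-1-\delta}$,
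\begin{equation}\label{concl}
\|\Qt_b+\epsilon\|_{H^s}\sim1,\qquad\int|\nabla I_{N(t)\lambda(t)}\epsilon|^2+|\epsilon|^2e^{-|y|}\xrightarrow{\ t\to T\ }0 .
\end{equation}
\end{thm}

This is \cite[Theorem 3.1]{FM}, with the phase $\gamma(t)$ of their ansatz displayed and with explicit ranges for $s$ and $\delta$. We deduce it from a deterministic statement.

\begin{thm}\label{det}
Let $0<\sigma\le\frac1{10}$. There are $\alpha_0,\lambda_*>0$ with the following property. Let $a_0$ satisfy \eqref{data} with $\lambda_0<\lambda_*$. Let $f\in L^2$, and suppose that $F=e^{it\Delta}f$ satisfies
\begin{equation}\label{hypF}
\|\la\nabla\ra^\sigma F\|_{L^4(I\times\R^2)}\le\lambda_0^{-\sigma/2}|I|^\sigma\qquad\text{for every interval }I\subset[0,1].
\end{equation}
Then the solution with data $a_0+f$ has all the properties listed in Theorem \ref{main}, with $f$ in place of $f^\omega$.
\end{thm}

\begin{rem}
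By the Strichartz, Sobolev and H\"older inequalities, \eqref{hypF} holds if $\|f\|_{H^{3\sigma}}\ll\lambda_0^{-\sigma/2}$. So Theorem \ref{det} also gives the stability of the rate \eqref{rate} under $H^s$ perturbations of $a_0$, for every $s>0$, which is part of the result of \cite{CR}.
\end{rem}

\subsection{Iteration set-up}
The $H^1$ part of the solution will stay in the following class. The parameter $\beta$ removes the momentum. The small constants are chosen in the order $\tau$, $\alpha$, $\alpha_*$, $\alpha_0$, $\lambda_*$, where $\tau$ is given by Lemma \ref{step}.

\begin{definition}
The class $\RR$ consists of the functions
\begin{equation}\label{dec}
v=\TT_{\lambda,x_0,\gamma}\big(e^{i\beta\cdot y}(\Qt_b+\epsilon)\big),
\end{equation}
each taken together with its decomposition, such that $(b,\epsilon)$ is admissible, $\lambda\le2\lambda_*$, and
\begin{align}
\JJ(b,\epsilon)&\le f_2(b)+q^{0.7},\tag{R1}\label{R1}\\
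q^{-1/2}&\le\log(1/\lambda),\tag{R2}\label{R2}\\
|E(\Qt_b+\epsilon)|+|\beta|&\le\lambda^{\nu/2},\tag{R3}\label{R3}\\
\|v\|_{L^2}+\lambda^{\nu/2}&\le\|Q\|_{L^2}+\alpha_*.\tag{R4}\label{R4}
\end{align}
\end{definition}

For small $\lambda_*$, condition \eqref{R2} gives
\begin{equation}\label{tiny}
\lambda^{\nu/2}\le q^{100},\qquad b\gtrsim1/\log\log(1/\lambda).
\end{equation}
For an admissible pair, $|(\epsilon,\Qt_b)|\lesssim\EE^{1/2}\ll b^2$. Hence, by \eqref{Qb},
\begin{equation}\label{mass}
M(v)-M(Q)\sim b^2+\|\epsilon\|_{L^2}^2 .
\end{equation}
Combining \eqref{MR0} with \eqref{R1}, \eqref{tiny} with \eqref{R3}, and \eqref{mass} with \eqref{R4}, we see that on $\RR$
\begin{equation}\label{room}
\JJ\sim b^2,\qquad\EE\le q^{0.69},\qquad|E(\Qt_b+\epsilon)|\le q^{100},\qquad b+\|\epsilon\|_{L^2}\le\alpha/2 .
\end{equation}
Since $\Gamma_b^{2/3}\ge q^{0.68}$ and $\Gamma_b^{10}\ge q^{11}$, the bounds \eqref{adm} hold on $\RR$ with room to spare.

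We write $b_n,\lambda_n,q_n,\JJ_n$ for the quantities attached to a function $v_n\in\RR$.

\begin{lem}[Iteration lemma]\label{iter}
Assume \eqref{hypF}. Suppose that at a time $t_n\geq0$ a solution of \eqref{nls} has the form $u(t_n)=v_n+w_n+F(t_n)$, where $v_n\in\RR$, $w_n\in L^2$ and
\begin{equation}\label{ind}
\widehat{w_n}=0\ \text{ on }\{|\xi|<\lambda_n^{-1-\nu}\},\qquad[w_n]+\lambda_n^{\sigma\nu/2}\le1,\qquad t_n+\lambda_n\le2\lambda_0 .
\end{equation}
Then $u$ extends to $t_{n+1}=t_n+\tau\lambda_n^2$, the same hypotheses hold with $n+1$ in place of $n$, and
\begin{equation}\label{rec}
\log(\lambda_n/\lambda_{n+1})\sim b_n,\qquad\JJ_{n+1}\le\JJ_n-q_n^2 .
\end{equation}
On $[t_n,t_{n+1}]$ we have $u=v+z+F$, where $v(t)\in\RR$ has continuous parameters with $b(t)\sim b_n$ and $\lambda(t)\sim\lambda_n$, and
\begin{equation}\label{zbd}
\|z(t)\|_{L^2}\le\lambda_n^\sigma,\qquad[z(t)]\le2 .
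\end{equation}
\end{lem}

\section{The probabilistic estimate and local wellposedness}\label{local}

\begin{lem}\label{prob}
Let $\sigma=\frac1{10}$ and $X=\|\la\nabla\ra^\sigma e^{it\Delta}f^\omega\|_{L^8_tL^4_x(\R\times\R^2)}$. Then $\mathbb P(X>K)\le Ce^{-cK^2}$ for all $K>0$.
\end{lem}

\begin{proof}
Let $u_k=\la\nabla\ra^\sigma e^{it\Delta}\varphi_k$. For $p\ge8$, Minkowski's inequality and the moment bound for Gaussian sums give
\[
\|X\|_{L^p_\omega}\lesssim\sqrt p\,\Big\|\Big(\sum_k|u_k|^2\Big)^{1/2}\Big\|_{L^8_tL^4_x}.
\]
By Chebyshev's inequality with $p\sim K^2$, it suffices to bound the last norm.

Cut $\psi$ into its restrictions to the squares $j+[0,1)^2$, $j\in\Z^2$. The corresponding piece of $u_k$ has frequencies in $k+j+[0,1)^2$ and $L^2_x$ norm $O(\la j\ra^{-10}\la k\ra^{\sigma-1})$. By the triangle inequality we may treat each $j$ separately. We keep the name $u_k$ for the piece, and drop the summable factor $\la j\ra^{-10}$.

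For dyadic $N\ge1$, let $S_N^2=\sum|u_k|^2$, the sum being over $N\le\la k\ra<2N$. Bernstein's inequality on unit squares gives
\[
\|S_N(t)\|_{L^4_x}^2\le\sum_k\|u_k(t)\|_{L^4_x}^2\lesssim N^{2\sigma}.
\]
The bilinear estimate \eqref{bil} gives
\[
\|S_N\|_{L^4_{t,x}}^4=\sum_{k,l}\|u_ku_l\|_{L^2_{t,x}}^2\lesssim N^{4\sigma-4}\sum_{k,l}\la k-l\ra^{-1}\lesssim N^{4\sigma-1}.
\]
Therefore $\|S_N\|_{L^8_tL^4_x}\lesssim N^{\sigma-1/8}$, which is summable in $N$.
\end{proof}

The next lemma describes one step of the iteration at unit scale. The point is the factor $K^{-\sigma}$ in \eqref{theta}. Without it, $[w_n]$ could grow by a constant factor at each step.

\begin{lem}\label{step}
There are $0<\tau\le1$ and $\theta_0>0$ with the following property. Let $I=[0,\tau]$, and let $v$ be the solution of \eqref{nls} on $I$ with data $v_0$, where $\|v_0\|_{H^1}\le\|Q\|_{H^1}+1$. Let $F=e^{it\Delta}f$ with $f\in L^2$. Let $w\in L^2$ satisfy $[w]\le1$ and $\widehat w=0$ on $\{|\xi|<K\}$, where $K\ge1$. Suppose that
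\begin{equation}\label{theta}
\theta:=K^{-\sigma}[w]+\|F\|_{L^4(I\times\R^2)}+[F]_I\le\theta_0 .
\end{equation}
Then the solution $u$ with data $v_0+w+f$ exists on $I$, and $z=u-v-F$ satisfies
\[
\|z(t)\|_{L^2}\le C\theta,\qquad[z(t)]\le[w]+C\theta\qquad(t\in I).
\]
\end{lem}

\begin{proof}
In this proof $\|\cdot\|_p$ is the norm of $L^p(I\times\R^2)$. Let $W=e^{it\Delta}w$. By \eqref{tail}, $\|w\|_{L^2}\lesssim\theta$, so $\|W+F\|_4\lesssim\theta$. We seek $u=v+p$, where $p=W+F+r$ and
\[
(i\partial_t+\Delta)r=-G(v,p),\qquad r(0)=0,\qquad G(v,p)=|v+p|^2(v+p)-|v|^2v .
\]
We have $G(v,0)=0$ and
\begin{align*}
|G(v,p')-G(v,p)|&\lesssim(|v|^2+|p|^2+|p'|^2)\,|p'-p|,\\
|G(v',p)-G(v,p)|&\lesssim(|v|+|v'|+|p|)\,|p|\,|v'-v| .
\end{align*}
By the first bound, \eqref{str} and \eqref{lwp}, the Duhamel map for $r$ is a contraction on $\{\|r\|_4\le\theta\}$ when $\tau$ and $\theta_0$ are small. Thus $u$ exists on $I$, and $\|p\|_4+\|r\|_{L^\infty_tL^2_x}\lesssim\theta$.

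It remains to estimate $D_hr$. The two pointwise bounds give
\[
|D_hG(v,p)|\lesssim(|v|^2+|p|^2+|p^h|^2)|D_hp|+(|v|+|v^h|+|p^h|)|p^h||D_hv| .
\]
We have $\|D_hv\|_4\lesssim\min(1,|h|)\le|h|^\sigma$, $\|D_hF\|_4\le\theta|h|^\sigma$ and $\|D_hW\|_4\lesssim|h|^\sigma$. So \eqref{str} and H\"older's inequality yield
\begin{equation}\label{Dr}
\|D_hr\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim(\tau^{1/2}+\theta^2)\|D_hr\|_4+\theta|h|^\sigma+\|v\,D_hW\|_2 .
\end{equation}
The first term on the right is finite and can be absorbed.

For the last term, decompose $g\in H^1$ dyadically and apply \eqref{bil}. This gives
\[
\|e^{it\Delta}g\;D_hW\|_2\lesssim K^{-1/2}\|g\|_{H^1}\|D_hw\|_{L^2}.
\]
Now insert Duhamel's formula for $v$, and use Minkowski's inequality and \eqref{lwp}:
\[
\|v\,D_hW\|_2\lesssim K^{-1/2}\big(\|v_0\|_{H^1}+\||v|^2v\|_{L^1_tH^1_x}\big)[w]\,|h|^\sigma\lesssim\theta|h|^\sigma .
\]
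By \eqref{Dr}, $[r(t)]\lesssim\theta$. The lemma follows, since $z=W+r$ and $[W(t)]=[w]$.
\end{proof}

\section{Persistence of the log-log regime under small jumps}\label{jumps}

This section involves only $H^1$ functions. We first measure the effect of a jump on the decomposition.

\begin{lem}\label{kick}
Let $(b,\epsilon)$ be as in Lemma \ref{mod}, and put $U=\Qt_b+\epsilon$. Suppose that $|\beta|\le1$ and $\kappa:=|P(U)|+\|\rho\|_{H^1}\le q^2$. Then $\TT_{\lambda,x_0,\gamma}(e^{i\beta\cdot y}(U+\rho))$ can be rewritten in the form \eqref{dec}, with an orthogonal pair $(b',\epsilon')$ such that $P(\Qt_{b'}+\epsilon')=0$. In the rewriting, the quantities
\[
b,\quad\log\lambda,\quad\beta,\quad\gamma,\quad\|\epsilon\|_{L^2},\quad\EE,\quad E(\Qt_b+\epsilon)
\]
change by $O(\kappa)$, the center $x_0$ by $O(\lambda\kappa)$, and $\JJ$ by $O(\kappa/q)$.
\end{lem}

\begin{proof}
Let $\beta_1=-P(U+\rho)/M(U+\rho)=O(\kappa)$. Then $V=e^{i\beta_1\cdot y}(U+\rho)$ has zero momentum, and $E(V)=E(U)+O(\kappa)$. Lemma \ref{mod} gives $V=\TT_{\mu,y_0,\gamma'}(\Qt_{b'}+\epsilon')$. Consequently $P(\Qt_{b'}+\epsilon')=0$ and $E(\Qt_{b'}+\epsilon')=\mu^2E(V)$. Substituting $U+\rho=e^{-i\beta_1\cdot y}V$ gives the form \eqref{dec}, with scale $\mu\lambda$ and with $\mu(\beta-\beta_1)$ in place of $\beta$. Since $\|\epsilon'-\epsilon''\|_{H^1}\lesssim\kappa$, the remaining bounds follow from \eqref{modest} and \eqref{Jlip}.
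\end{proof}

\begin{lem}\label{start}
If $a_0$ satisfies \eqref{data} and $\lambda_0<\lambda_*$, then $a_0\in\RR$, with a scale $\lambda_1\le2\lambda_0$.
\end{lem}

\begin{proof}
Let $U=\Qt_{b_0}+\epsilon_0$. Then $|P(U)|\le\lambda_0^{1/2}$, $|E(U)|\le\lambda_0^{3/2}$ and $\log(1/\lambda_0)\ge q_0^{-2/3}$. In particular $\lambda_0^{1/2}\le q_0^{100}$. Apply Lemma \ref{kick} with $\beta=0$ and $\rho=0$. The new decomposition has
\[
q\sim q_0,\qquad\EE\lesssim q^{0.74},\qquad|E(\Qt_b+\epsilon)|+|\beta|+|\log(\lambda_1/\lambda_0)|\lesssim\lambda_0^{1/2}.
\]
So the new pair is admissible, and \eqref{R2} and \eqref{R3} hold. Condition \eqref{R1} follows from \eqref{MR0}. Condition \eqref{R4} follows from \eqref{mass} when $\alpha_0$ and $\lambda_*$ are small.
\end{proof}

\begin{prop}\label{trap}
Let $v_n\in\RR$, let $v$ be the solution of \eqref{nls} with $v(0)=v_n$, and put $t_*=\tau\lambda_n^2$. Then $v(t)\in\RR$ for $0\le t\le t_*$, with continuous parameters satisfying $b(t)\sim b_n$ and $\lambda(t)\sim\lambda_n$. If
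\begin{equation}\label{small}
\|\rho\|_{L^2}+\lambda_n\|\nabla\rho\|_{L^2}\le\lambda_n^\nu,
\end{equation}
then $v_{n+1}=v(t_*)+\rho$ belongs to $\RR$, and \eqref{rec} holds.
\end{prop}

\begin{proof}
\emph{Step 1: the flow.} By scaling and the local theory, $v$ exists on $[0,t_*]$. It is a Galilean transform of a solution with zero momentum, whose data are obtained by deleting the factor $e^{i\beta\cdot y}$ from \eqref{dec}. Lemma \ref{mod} continues the decomposition of that solution from $t=0$. This gives a decomposition \eqref{dec} of $v(t)$, with the same $b$, $\epsilon$ and $\lambda$, in which
\begin{equation}\label{cons}
\beta/\lambda,\qquad\lambda^{-2}E(\Qt_b+\epsilon),\qquad\|v\|_{L^2}\qquad\text{are constant.}
\end{equation}

Consider an interval $[0,t']\subset[0,t_*]$ on which $(b,\epsilon)$ is admissible, so that Theorem \ref{MR} applies. By \eqref{MR1},
\[
|\dot b|+|\dot\lambda/\lambda+b|\le q^{0.6}.
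\]
Thus $-4b\le\frac d{dt}\lambda^2\le-b$, so $\lambda$ decreases and $\lambda^2\ge\lambda_n^2/2$. It also follows that $1/b$ changes by at most $O(1)$, so that $q\sim q_n$ and $b\sim b_n$. Hence
\begin{equation}\label{drop}
\log(\lambda_n/\lambda(t))\sim b_nt/\lambda_n^2 .
\end{equation}
The dotted derivative of $q^{-1/2}$ is $O(b^{-2}q^{0.1})$, which is much smaller than $b$. So $\log(1/\lambda)-q^{-1/2}$ increases by at least $cb_nt/\lambda_n^2$, and \eqref{R2} persists. Conditions \eqref{R3} and \eqref{R4} persist by \eqref{cons}, because $\lambda$ decreases.

For \eqref{R1}, let $\Phi=\JJ-f_2(b)-q^{0.7}$. Whenever $\Phi\ge-\frac12q^{0.7}$, the upper bound in \eqref{MR0} forces $\EE\ge q^{0.72}$. Then $\dot b>0$ by \eqref{MR2}. Since $f_2(b)+q^{0.7}$ is increasing in $b$, \eqref{MR3} gives
\[
\dot\Phi\le\dot\JJ\le-q^{1.1}\qquad\text{whenever }\Phi\ge-\tfrac12q^{0.7}.
\]
Fix $t\le t'$. If $\Phi>-\frac12q^{0.7}$ on all of $[0,t]$, we integrate this inequality from $\Phi(0)\le0$. Otherwise we integrate it from the last time in $[0,t]$ at which $\Phi\le-\frac12q^{0.7}$. In both cases
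\begin{equation}\label{Phi}
\Phi(t)\le-c\,q_n^{1.1}\,t/\lambda_n^2 .
\end{equation}
So $v(t)\in\RR$ on $[0,t']$. By \eqref{room}, the bounds \eqref{adm} hold there with room to spare. By Lemma \ref{mod} and continuity, we may take $t'=t_*$.

\emph{Step 2: the margins.} At time $t_*$, \eqref{drop} and \eqref{MR3} give
\begin{equation}\label{pre}
\log(\lambda_n/\lambda)\sim b_n,\qquad\JJ\le\JJ_n-c\,q_n^{1.1}.
\end{equation}
At that time \eqref{R1} holds with a margin $cq_n^{1.1}$, by \eqref{Phi}, and \eqref{R2} with a margin $cb_n$. By \eqref{cons}, the left side of \eqref{R3} is at most $(\lambda/\lambda_n)^{1-\nu/2}\lambda^{\nu/2}$, and the left side of \eqref{R4} has dropped by $\lambda_n^{\nu/2}-\lambda^{\nu/2}$. In view of \eqref{pre} and \eqref{tiny}, all four conditions hold with a margin of at least $cb_n\lambda_n^{\nu/2}$.

\emph{Step 3: the jump.} By \eqref{small}, Lemma \ref{kick} applies to $v(t_*)+\rho$ with $\kappa\lesssim\lambda_n^\nu$. Every quantity in \eqref{R1}--\eqref{R4} and \eqref{pre} then changes by at most
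\[
Cq_n^{-1}\lambda_n^\nu\le Cq_n^{99}\lambda_n^{\nu/2}\ll b_n\lambda_n^{\nu/2}.
\]
This is less than the margins of Step 2. By \eqref{room}, the new pair is still admissible. Hence $v_{n+1}\in\RR$, and \eqref{pre} implies \eqref{rec}.
\end{proof}

\section{Proof of the iteration lemma and the main theorem}\label{end}

\begin{proof}[Proof of Lemma \ref{iter}]
Write $\lambda=\lambda_n$, and let $v$ be the solution with $v(t_n)=v_n$. By \eqref{ind}, $[t_n,t_{n+1}]\subset[0,1]$. Rescale by $u\mapsto\lambda u(t_n+\lambda^2t,\lambda x)$. This preserves the $L^2_x$ and $L^4_{t,x}$ norms, and multiplies the seminorms $[\,\cdot\,]$ and $[\,\cdot\,]_I$ by $\lambda^\sigma$. By \eqref{room} and \eqref{R3}, the rescaled $v_n$ has $H^1$ norm at most $\|Q\|_{H^1}+1$. We apply Lemma \ref{step} with $K=\lambda^{-\nu}$. By \eqref{bessel}, \eqref{hypF} and $\lambda\le2\lambda_0$,
\[
\theta\lesssim\lambda^{\sigma\nu}\lambda^\sigma+\lambda_0^{-\sigma/2}\lambda^{2\sigma}\lesssim\lambda^{\sigma+\sigma\nu}.
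\]
Scaling back, we find that $u$ exists on $[t_n,t_{n+1}]$ and that $z=u-v-F$ satisfies
\begin{equation}\label{z}
\|z(t)\|_{L^2}\le C\lambda^{\sigma+\sigma\nu}\le\tfrac13\lambda^\sigma,\qquad[z(t)]\le[w_n]+C\lambda^{\sigma\nu}.
\end{equation}
This proves \eqref{zbd}.

Split $z(t_{n+1})=\rho+w_{n+1}$ by a sharp Fourier cutoff, where $\rho$ carries the frequencies $|\xi|<2\lambda^{-1-\nu}$. Since $\sigma=2\nu$,
\[
\|\rho\|_{L^2}+\lambda\|\nabla\rho\|_{L^2}\le3\lambda^{-\nu}\|z(t_{n+1})\|_{L^2}\le\lambda^\nu .
\]
Proposition \ref{trap} now shows that $v_{n+1}=v(t_{n+1})+\rho\in\RR$. It also gives \eqref{rec} and the claims about $v(t)$.

It remains to check \eqref{ind} at step $n+1$. As $b_n$ is small, \eqref{rec} gives $\lambda_{n+1}^{-1-\nu}\le2\lambda^{-1-\nu}$, which is the support condition. For $\vartheta=\sigma\nu/2$ and $\vartheta=1$, \eqref{rec} and \eqref{tiny} give
\[
\lambda_n^\vartheta-\lambda_{n+1}^\vartheta\gtrsim\frac{\lambda^\vartheta}{\log\log(1/\lambda)}\gg\lambda^{2\vartheta}.
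\]
Since $[w_{n+1}]\le[w_n]+C\lambda^{\sigma\nu}$ and $t_{n+1}\le t_n+\lambda^2$, the other two conditions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
By Lemma \ref{start}, we may begin the iteration with $t_1=0$, $v_1=a_0$ and $w_1=0$. Lemma \ref{iter} then constructs $u$ on $[0,T)$, where $T=\lim t_n\le2\lambda_0$. As $\tau\sum\lambda_n^2=T$, we have $\lambda_n\to0$.

\emph{Step 1: the rate.} The sequence $\JJ_j$ decreases and $\JJ_j\sim b_j^2$, so $b_j\gtrsim b_n$ for $j\le n$. Summing the second inequality in \eqref{rec} gives
\[
ne^{-C/b_n}\le\sum_{j\le n}q_j^2\le\JJ_1\le1 .
\]
Thus $b_n\lesssim1/\log n$. The first relation in \eqref{rec} gives $\log(\lambda_1/\lambda_n)\le n$. Put $\ell(r)=\log\log(1/r)$. Once $\lambda_n\le\lambda_1^2$ we have $\log(1/\lambda_n)\le2n$, and together with \eqref{tiny} this yields $b_n\sim1/\ell(\lambda_n)$. By \eqref{rec} again, $\lambda_j^2-\lambda_{j+1}^2\sim b_j\lambda_j^2$. For such $n$, therefore,
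\[
T-t_n=\tau\sum_{j\ge n}\lambda_j^2\sim\sum_{j\ge n}(\lambda_j^2-\lambda_{j+1}^2)\,\ell(\lambda_j)\sim\int_0^{\lambda_n}r\,\ell(r)\,dr\sim\lambda_n^2\,\ell(\lambda_n).
\]
For $t\in[t_n,t_{n+1}]$ we have $T-t\sim T-t_n$. Hence $\log|\log(T-t)|\sim\ell(\lambda_n)$, and
\begin{equation}\label{raten}
\lambda_n^{-2}\sim\frac{\log|\log(T-t)|}{T-t}.
\end{equation}

\emph{Step 2: the decomposition.} Let $t\in[t_n,t_{n+1}]$, and let $\TT$ be the map in the decomposition \eqref{dec} of $v(t)$. Then
\[
u(t)-F(t)=\TT\big(e^{i\beta\cdot y}(\Qt_b+\epsilon)+\TT^{-1}z(t)\big).
\]
By \eqref{zbd} and scaling, $\|\TT^{-1}z\|_{L^2}+[\TT^{-1}z]\lesssim\lambda_n^\sigma$. By \eqref{R3}, $|\beta|\lesssim\lambda_n^{\nu/2}$. We apply Lemma \ref{mod} with $\kappa\lesssim\lambda_n^{\nu/2}$, and from now on use $b,\lambda,x,\gamma,\epsilon$ for the resulting decomposition of $u-F$.

This gives \eqref{form}, with $b(t)\sim b_n\to0$ and $\lambda(t)\sim\lambda_n$. So \eqref{raten} is the log-log law. The parameters are continuous on each interval $[t_n,t_{n+1}]$. At $t_{n+1}$ the two choices are $O(\lambda_n^{\nu/2})$ apart after rescaling, by Lemmas \ref{mod} and \ref{kick}. They therefore agree, by the uniqueness in Lemma \ref{mod}.

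By \eqref{modest}, \eqref{room} and \eqref{tail}, we have $\epsilon=\epsilon''+z'$, where
\[
\|\epsilon''\|_{L^2}\le\alpha,\qquad\EE(\epsilon'')\lesssim q_n^{0.69},\qquad\|z'\|_{H^s}\lesssim\lambda_n^\sigma .
\]
It follows that $\|\Qt_b+\epsilon\|_{H^s}\sim1$. Since $N\lambda=\lambda^{-\delta}$ and $\delta\le\sigma$, \eqref{Iop} gives
\[
\int|\nabla I_{N\lambda}\epsilon|^2+|\epsilon|^2e^{-|y|}\lesssim q_n^{0.69}+\lambda_n^{2\sigma-2\delta(1-s)}\longrightarrow0 .
\]
This proves \eqref{concl}.

Finally, $u(t)-F(t)$ keeps a fixed positive mass in a ball of radius $O(\lambda(t))$, and $\lambda(t)\to0$. Since $F$ is continuous in $L^2$, $u(t)$ has no limit in $L^2$ as $t\to T$. So $T$ is the blowup time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the event that $f^\omega\in L^2$ and $X\le\lambda_0^{-1/20}$. By Lemma \ref{prob},
\[
\mathbb P(\Sigma^c)\le Ce^{-c\lambda_0^{-1/10}}\le Ce^{-\lambda_0^{-1/11}}
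\]
when $\lambda_*$ is small. On $\Sigma$, H\"older's inequality in time gives, for $I\subset[0,1]$,
\[
\|\la\nabla\ra^\sigma F\|_{L^4(I\times\R^2)}\le X|I|^{1/8}\le\lambda_0^{-\sigma/2}|I|^\sigma .
\]
This is \eqref{hypF}, and Theorem \ref{det} applies.
\end{proof}

\end{document}
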